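\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[shortlabels]{enumitem}

\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\tE}{\mathsf E}
\newcommand{\tF}{\mathsf F}
\newcommand{\tG}{\mathsf G}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Uch}{Uch}
\DeclareMathOperator{\Ucl}{Ucl}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\Z}{Z}
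\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\POm}{{\mathrm P\Omega}}
\let\al=\alpha
\let\eps=\epsilon
\let\si=\sigma
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Characters and classes of simple groups]{Permutation isomorphism of characters and conjugacy classes for finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
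We determine the finite simple groups whose automorphism group acts in the same way on irreducible characters and on conjugacy classes. The two actions are isomorphic except for explicit families of types $\tA$, $\tC$, $\tD$ and $\tE_7$ in odd characteristic. The proof develops the counting argument introduced by Cabanes and Sp\"ath for the stabilizers of characters of symplectic groups.
\end{abstract}

\maketitle

\section{Introduction}

Brauer's permutation lemma is one of the basic links between the set $\Irr(G)$ of irreducible characters of a finite group $G$ and the set $\Cl(G)$ of its conjugacy classes. It says that the actions of $\Aut(G)$ on these two sets have the same permutation character. The actions become isomorphic on restriction to a cyclic group, or to a solvable group of order prime to $|G|$ (see \cite[6.32, 13.24]{Isa}), but in general they are not isomorphic. Let us call $G$ \emph{balanced} when they are. Are the finite simple groups balanced? We know this as a question of Feit, though we cannot give a printed reference for it.

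For a non-abelian simple group $S$, Feit and Seitz \cite{FS89} showed that both actions of $\Out(S)$ are faithful. The action on $\Irr(S)$ was determined in the course of the work on the McKay conjecture, see \cite{CS17A}, \cite{CS17C}, \cite{T18}, \cite{CS19}, \cite{S25}, and a modular version has recently been given in \cite{FW26}. These papers describe the action in terms of the dual group and do not decide whether $S$ is balanced. We settle this here for all simple groups. Write $n_2$ for the $2$-part of an integer $n$.

\begin{thmA}\label{thmA}
Let $S$ be a non-abelian finite simple group. The $\Aut(S)$-sets $\Irr(S)$ and $\Cl(S)$ fail to be isomorphic if and only if $S$ is one of the following groups, with $q$ odd:
\begin{enumerate}[(1)]
\item $\PSL_n(q)$, where $q$ is a square and $n_2>(q-1)_2$;
\item $\PSp_{2n}(q)$ with $n\geq3$, or $\tE_7(q)$, where $q$ is a square;
\item $\POm^+_{2n}(q)$ with $n\geq4$, where $n$ is even or $q$ is a square.
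\end{enumerate}
\end{thmA}

The smallest exception is $\POm_8^+(3)$, whose diagonal automorphisms have $24$ orbits of length $2$ on classes and $27$ on characters. This group is in the Atlas \cite{Atlas}, so that single example may have been noticed before.

We build on the argument of Cabanes and Sp\"ath in \cite[\S\S2--3]{CS17C}. They observed that once the stabilizers have a certain product form, the fixed points of a non-cyclic group of automorphisms can be counted by Brauer's lemma. They established that form for $\Irr(\Sp_{2n}(q))$ by matching a generating function for classes with one for characters. They also remarked that the classes of $\Sp_{2n}(q)$ have the same property. We will see that it can be lost on passing to the simple quotient, and that other obstructions appear when there are more diagonal automorphisms.

Section~\ref{sec_gen} puts the counting argument in the form we need. Type $\tA$ is treated in Section~\ref{sec_A}, and types $\tC$ and $\tE_7$ in Section~\ref{sec_C}. For the orthogonal groups of Section~\ref{sec_O} we again compare two generating functions, which this time differ by an explicit factor. In Section~\ref{sec_E} we match the non-unipotent classes and characters directly and obtain the unipotent ones from Brauer's lemma. The cases are collected in Section~\ref{sec_end}.

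\section{Notation and the counting argument}\label{sec_gen}

We write $X^B$ for the set of fixed points of a group $B$ on a set $X$, and $B_x$ for a stabilizer. By Burnside's theorem, two finite $B$-sets are isomorphic if and only if every subgroup of $B$ has equally many fixed points on both. In particular $S$ is balanced when $\Out(S)$ is cyclic.

\begin{notation}
Let $\FF$ be an algebraic closure of $\FF_p$. Let $\bG$ be a simple simply connected algebraic group over $\FF$ of type $\tA$, $\tD$, $\tE_6$ or, for odd $p$, of type $\tB$, $\tC$, $\tE_7$. Let $\bH$ be its adjoint quotient and $F_p$ the standard field automorphism. Let $q=p^m$ and let $F$ be the product of $F_p^m$ with a possibly trivial graph automorphism. We set $H=\bH^F$ and assume that $S=\bG^F/\Z(\bG^F)\leq H$ is simple. Then
$$\Aut(S)=H\rtimes D,\qquad \Out(S)=\Delta\rtimes D,$$
where $\Delta=H/S$ and $D$ is the group of field and graph automorphisms, see \cite[\S2.5]{GLS3}. The letter $\gamma$ denotes a graph automorphism of order $2$.

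We put $X=\Irr(S)$ and $Y=\Cl(S)$, and write $\ov X$, $\ov Y$ for the $D$-sets of $\Delta$-orbits. These have the same permutation character by Brauer's lemma. Note that $\ov Y$ is the set of $H$-classes contained in $S$.

Conjugacy classes of algebraic groups are called \emph{geometric}, and $A(x)$ is the component group of the centralizer of $x$. For $x\in\bG^F$, the $\bG^F$-classes in the geometric class of $x$ correspond to the $F$-classes of $A(x)$. The diagonal automorphism attached to $z\in\Z(\bG)$ by Lang's theorem acts on them as multiplication by $z$. In particular
\begin{equation}\label{eq_conn}
\text{it fixes the class of $x$ whenever } z\in\Cent^\circ_\bG(x).
\end{equation}
\end{notation}

\begin{defn}
An $\Out(S)$-set is \emph{split} if every $\Delta$-orbit $\cO$ in it contains a point fixed by $D_\cO$.
\end{defn}

\begin{thm}[{\cite[4.1]{CS17A}, \cite[3.1]{CS17C}, \cite[Thm.~B]{CS19}, \cite[Thm.~A]{S25}}]\label{thm_split}
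The set $X$ is split.
\end{thm}

So $S$ can be balanced only if $Y$ is split. Part (b) of the next lemma is the argument of \cite[2.2]{CS17C}.

\begin{lem}\label{lem_count}
Assume that $\Delta=\langle\delta\rangle$ is cyclic and that $Y$ is split.
\begin{enumerate}[(a)]
\item $S$ is balanced if and only if, for each divisor $e$ of $|\Delta|$, the orbits of length divisible by $e$ form isomorphic $D$-subsets of $\ov X$ and $\ov Y$.
\item If $|\Delta|$ is a prime and $\si\in\Cent_D(\Delta)$, then $X$ and $Y$ have equally many $\si$-stable $\Delta$-orbits of each length.
\item If $|\Delta|=2$ and $D$ is cyclic, then $S$ is balanced.
\end{enumerate}
\end{lem}

\begin{proof}
A split set is the disjoint union of the coset spaces $\Out(S)/\langle\delta^{|\cO|}\rangle D_\cO$, where $\cO$ runs over its $\Delta$-orbits modulo $D$. This gives (a). In (b), $\si$ fixes each $\si$-stable orbit pointwise. So $X$ has $|X^{\delta\si}|$ stable orbits of length $1$ and $(|X^\si|-|X^{\delta\si}|)/|\Delta|$ of length $|\Delta|$. The same holds for $Y$, and Brauer's lemma applies. Part (c) follows from (a) and (b).
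\end{proof}

In types $\tA$, $\tD$ and $\tE_6$ we identify the dual of $\bG$ with $\bH$. For a semisimple $s\in H$ let $\bK_s=\Cent^\circ_\bH(s)$ and $K_s=\bK_s^F$. The \emph{type} of $s$ is that of $\bK_s$. We denote by $\Uch(K_s)$ and $\Ucl(K_s)$ the sets of unipotent characters and of unipotent classes of $K_s$. We use the Jordan decomposition of characters in the following form, see \cite[5.1]{L88}, \cite[3.1]{CS13} and \cite[\S2.6]{GM20}.

\begin{thm}\label{thm_Jor}
In types $\tA$, $\tD$ and $\tE_6$, the set $\ov X$ is in bijection with the set of $H$-classes of pairs $(s,\la)$ with $s\in S$ semisimple and $\la\in\Uch(K_s)$. The characters in the orbit labelled $(s,\la)$ have as stabilizer in $\Delta$ the annihilator of $A(s)^F_\la\leq\Z(\bG)^F\cong\Irr(\Delta)$. The bijection is $D$-equivariant up to the automorphism $\iota$ of $D$ that inverts the field automorphisms.
\end{thm}

The map $\iota$ sends each subgroup of $D$ to a conjugate. This is clear when $D$ is abelian, and when $D\cong\mathrm S_3\times\mathrm C_m$ one conjugates by a transposition if necessary. Twisting by $\iota$ therefore preserves the isomorphism type of any $D$-set, and we ignore it. With $s$ running over the semisimple $H$-classes in $S$, we get
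\begin{equation}\label{eq_dec}
\ov X=\coprod_s\Uch(K_s)/\Cent_H(s),\qquad \ov Y=\coprod_s\Ucl(K_s)/\Cent_H(s).
\end{equation}

We recall from \cite[2.5]{Ma08} that in these types all unipotent characters of $S$ are $\Aut(S)$-invariant, except in untwisted type $\tD_n$ with $n$ even. There $\gamma$ moves exactly the characters labelled by degenerate symbols, which come in pairs indexed by the partitions of $n/2$. For $n=4$ the group $\mathrm S_3$ has eight fixed points and two orbits of length $3$. Field automorphisms act trivially.

\section{Linear and unitary groups}\label{sec_A}

In this section $S=\PSL_n^\eps(q)$, where $\eps=-1$ stands for the unitary group. We prove the following.

\begin{thm}\label{thm_A}
$S$ fails to be balanced if and only if $\eps=1$, $q$ is an odd square and $n_2>(q-1)_2$.
\end{thm}

\begin{notation}
Let $\mu_k\leq\FF^\times$ be the group of $k$th roots of unity, $M=\mu_{q-\eps}$ and $d=\gcd(n,q-\eps)=|\Delta|$. Let $\ov\cP_k$ be the set of maps $\nu$ from $\FF^\times$ to partitions with $\sum_a|\nu(a)|=k$, and put $\det\nu=\prod_aa^{|\nu(a)|}$. The maps $a\mapsto za$, $a\mapsto a^p$ and $a\mapsto a^{-1}$ induce permutations of $\ov\cP_k$, written $\nu\mapsto z\nu$, $F_p$ and $\gamma$. Let $\cP_k$ be the subset defined by $\nu(a^{\eps q})=\nu(a)$. For subgroups $K,L\leq M$ with $K^k\leq L$ set
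$$\cC_k(L,K)=\{\nu\in\cP_k\mid\det\nu\in L\}/K.$$
\end{notation}

The set $\cP_k$ labels both the classes and the irreducible characters of $\GL_k^\eps(q)$. On characters, $M$ acts as multiplication by the linear characters that factor through the determinant, and $\det\nu$ gives the central character. So $\ov X$ and $\ov Y$ both identify with $\cC_n(M^d,M)$. The orbit in $X$ with label $\nu$ has length $|M_\nu|$.

\begin{lem}\label{lem_Acl}
The set $Y$ is split. Its orbit with label $\nu$ has length $\gcd(g,d)$, where $g$ is the greatest common divisor of all parts of all $\nu(a)$.
\end{lem}

\begin{proof}
Let $x\in\SL_n^\eps(q)$ have label $\nu$ and unipotent part $u$. The centralizers of $x$ and of $u$ in $\GL^\eps_n(q)$ both have image $M^g$ under $\det$. Taking unipotent parts is therefore a bijection between the $\Delta$-orbits of the $\SL_n^\eps(q)$-classes of $x$ and $u$. It factors through $\Cl(S)$ and commutes with $D$. This gives the length, and it remains to find a $D$-stable unipotent class of each Jordan type $(n_1,n_2,\dots)$.

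Let $u\in\SL_n(p)$ be the Jordan matrix of that type. We have $\gamma(y)=J_n\,{}^ty^{-1}J_n^{-1}$, where $J_n$ is antidiagonal with entries $1,-1,1,\dots$, so $\det J_n=1$. Conjugating $\gamma(u)$ by $(\bigoplus_iJ_{n_i})J_n^{-1}$ gives a block diagonal matrix whose blocks are upper unitriangular with all superdiagonal entries $1$. This is conjugate to $u$ by a unitriangular matrix over $\FF_p$. So $h\gamma$ fixes $u$ for some $h\in\SL_n(p)$, which settles the case $\eps=1$.

If $\eps=-1$, then $u$, $hF$ and $F_p$ commute in $\bG\rtimes\langle F_p,\gamma\rangle$. By Lang's theorem some element of $\bG$ conjugates $hF$ to $F$. It takes $u$ to an element of $\bG^F$ centralized by an element of $\bG^FF_p$. Since $D=\langle F_p\rangle$, we are done.
\end{proof}

\begin{prop}\label{prop_AB}
For $f$ dividing $\gcd(k,q-\eps)$, let $\cA_{k,f}=\cC_k(M^f,M)$ and $\cB_{k,f}=\cC_k(1,\mu_f)$.
\begin{enumerate}[(a)]
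\item Every element of $\langle F_p,\gamma\rangle$ has as many fixed points on $\cA_{k,f}$ as on $\cB_{k,f}$.
\item Let $e\mid d$, $k=n/e$ and $f=d/e$. The $D$-set of orbits of length divisible by $e$ is isomorphic to $\cA_{k,f}$ for $Y$, and to $\cB_{k,f}$ for $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the class functions on $\GL_k^\eps(q)$ that are invariant under central translations and vanish outside $\det^{-1}(M^f)$. This space has a basis of characteristic functions indexed by $\cA_{k,f}$. It also has a basis indexed by $\cB_{k,f}$, formed by the sums over $\mu_f$-orbits of irreducible characters trivial on the center. Comparing traces gives (a).

For $Y$, divide all parts of the label by $e$. As $w^e\in M^d$ is equivalent to $w\in M^f$ for $w\in M$, we obtain $\cA_{k,f}$. For $X$, the labels fixed by $\mu_e$ are the maps $a\mapsto\nu(a^e)$ with $\nu\in\cP_k$. Such a label has determinant $(-1)^{(e-1)k}\det\nu$, and we remove the sign by replacing $\nu$ with $(-1)^{e-1}\nu$. A scalar $z$ acts on $\nu$ as $z^e$, so we obtain $\cC_k(M^d,M^e)$. The $k$th power map sends $M^e$ onto $M^d$ with kernel $\mu_f$, so this set is isomorphic to $\cB_{k,f}$.
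\end{proof}

The sets $\cA_{k,f}$ and $\cB_{k,f}$ need not be isomorphic.

\begin{prop}\label{prop_Aneq}
Let $\eps=1$, let $q=q_1^2$ be odd, and let $\si=F_p^{m/2}$. If $4\mid k$, then $\langle\si,\gamma\rangle$ has more fixed points on $\cB_{k,2}$ than on $\cA_{k,2}$.
\end{prop}

\begin{proof}
Let $\al$ and $\beta$ be the numbers of fixed points on $\cA_{k,2}$ and $\cB_{k,2}$. Let $\al_1$ and $\beta_1$ be the numbers of fixed points of $\gamma$ on the sets $\cA_{k,1}$ and $\cB_{k,1}$ formed over $\FF_{q_1}$. Then $\al_1=\beta_1$ by Proposition~\ref{prop_AB}(a); compare \cite{GS11}.

We count inside each $\langle\si,\gamma\rangle$-stable orbit $\cO$ of $\FF^\times$ on $\ov\cP_k$. Extracting a square root, we find a $\gamma$-fixed $\nu\in\cO$. Let $\mu_c$ be its stabilizer, so $c\mid k$, and identify $\cO$ with $\FF^\times$ by $z\nu\mapsto w=z^c$. Then $\gamma$ acts by $w\mapsto w^{-1}$ and has exactly two fixed points. One of them is $\si\nu$, so $\si$ acts by $w\mapsto\eta w^{q_1}$ with $\eta=\pm1$. It follows that $\cO\cap\cP_k$ identifies with $M$. The point $w$ has determinant $\theta w^{k/c}$, where $\theta=\det\nu=\pm1$.

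Let $N_0$ be the number of orbits with $c$ even and $\eta=-1$. Let $N_1$ be the number of orbits with $c$ odd, $\eta=-1$ and $\theta=1$.

The contribution of $\cO$ to $\al$ is at most $|(M/M^c)^\gamma|=\gcd(c,2)$. Its contribution to $\al_1$ is the number of $\gamma$-fixed points on $\{w\mid w^{q_1-1}=\eta\}/(\FF_{q_1}^\times)^c$. This is at least $1$ if $c$ is odd, and is $2$ if $c$ is even and $\eta=1$. Hence $\al-\al_1\leq2N_0$.

If $c$ is even, then $\mu_2$ acts trivially on $\cO$, which thus contributes equally to $\beta$ and $\beta_1$. If $c$ is odd, then $4\mid k/c$. The $\gamma$-stable $\mu_2$-orbits in $\cO$ are the two contained in $\mu_4\leq M$. They are $\si$-stable and have determinant $\theta$. So $\cO$ contributes $2$ to $\beta$ when $\theta=1$, contributes $2$ to $\beta_1$ when $\theta=\eta=1$, and contributes nothing otherwise. Hence $\beta-\beta_1=2N_1$.

It remains to see that $N_1>N_0$, for which we compare the $\gamma$-fixed points of these orbits. Let $\nu$ be $\gamma$-fixed with $c$ even and $\eta=-1$. Write $\nu(a)=\nu'(a^{c_2})$. Then $\nu'\in\ov\cP_{k/c_2}$ is $\gamma$-fixed, has stabilizer of odd order, and satisfies $\si\nu'=-\nu'$. Define $\nu''\in\ov\cP_k$ by doubling all parts of $\nu'$ and then adding $k/2-k/c_2$ parts equal to $1$ at each square root of $-1$. Then $\nu''$ is a $\gamma$-fixed point in an orbit counted by $N_1$. Its odd parts determine $c_2$ and its even parts determine $\nu'$, so $\nu\mapsto\nu''$ is injective.

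Finally choose $a$ such that $\tau=a+a^{-1}$ satisfies $\tau^{q_1}=-\tau\neq0$. The map supported on $\{a,a^{-1}\}$ with both values $(1^{k/2})$ is $\gamma$-fixed and lies in an orbit counted by $N_1$. It is not of the form $\nu''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
By Lemmas~\ref{lem_count}(a) and \ref{lem_Acl} and Proposition~\ref{prop_AB}, we have to compare the fixed points of the non-cyclic subgroups $D_0\leq D$ on $\cA_{n/e,d/e}$ and $\cB_{n/e,d/e}$. Such subgroups exist only if $\eps=1$ and $q$ is a square, and they contain $\gamma$. If $q$ is odd and $n_2>(q-1)_2$, then Proposition~\ref{prop_Aneq} applies with $e=d/2$, and $S$ is not balanced.

For the other cases we write $K=K_2\times K_{2'}$ for $K\leq M$, and first show that
$$|\cC_k(L,K)^{D_0}|=|\cC_k(L_2,K_2)^{D_0}|.$$
Since $\gamma$ inverts $K_{2'}$, each $D_0$-stable $K_{2'}$-orbit on $\cC_k(L,K_2)$ contains a unique $\gamma$-fixed point. That point is then $D_0$-fixed and has determinant in $L_2$, which proves the equality.

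We are left with $\cC_k(M_2^f,M_2)$ and $\cC_k(1,\mu_{f_2})$, where $k=n/e$ and $f=d/e$. If $q$ is even they coincide. If $n_2\mid q-1$, then $f_2=k_2$, so the $k$th power map sends $M_2$ onto $M_2^f$ with kernel $\mu_{f_2}$. The two sets are again isomorphic.
\end{proof}

\section{Conjugacy classes in Types $\tC$ and $\tE_7$}\label{sec_C}

Here $q=q_1^2$ is odd, $\si=F_p^{m/2}$, and $\Delta=\langle\delta\rangle$ has order $2$.

\begin{thm}\label{thm_C}
Let $S$ be $\PSp_{2n}(q)$ with $n\geq3$, or $\tE_7(q)$. Then some class of $S$ is fixed by $\delta\si$ but not by $\delta$. So $Y$ is not split and $S$ is not balanced.
\end{thm}

\begin{proof}[Proof for type $\tC$]
Let $u,u'$ represent the two non-trivial unipotent classes of $\SL_2(q)$. These classes are fixed by $\si$ and exchanged by $\delta$. Let $y\in\SL_2(q)$ have trace $\tau$ with $\tau^{q_1}=-\tau\neq0$. Consider
$$x=u\perp(-u')\perp y\perp\dots\perp y\in\Sp_{2n}(q).$$
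Then $\delta\si(x)$ is conjugate to $u'\perp(-u)\perp(-y)\perp\dots\perp(-y)$, hence to $-x$. The element $\delta(x)$ is not conjugate to $x$, as one sees on the generalized $1$-eigenspace. It is not conjugate to $-x$ either, because $y$ occurs at least once and so the eigenvalues differ.
\end{proof}

\begin{proof}[Proof for type $\tE_7$]
We describe the root system by means of the Fano plane with lines
$$012,\quad034,\quad056,\quad135,\quad146,\quad236,\quad245.$$
There are orthogonal roots $\al_0,\dots,\al_6$ such that the roots are the $\pm\al_i$ and the $\frac12\sum_{i\notin\ell}\pm\al_i$, for $\ell$ a line. The weights of the $56$-dimensional module are the $\frac12\sum_{i\in\ell}\pm\al_i$. The central involution of $\bG$ is $z=\al_2^\vee(-1)\al_4^\vee(-1)\al_5^\vee(-1)$.

The collineation $\pi=(1\,4\,2\,3)(5\,6)$ defines an automorphism of the root system, hence an element of the Weyl group. Choosing the $\si$-stable maximal torus accordingly, we may assume that $\si(\al_i^\vee(a))=\al_{\pi(i)}^\vee(a^{q_1})$. Take $a\in\FF$ with $a^{q-1}=-1$, put $b=a^{q_1}$, and let
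$$s=\al_4^\vee(-1)\,\al_5^\vee(a)\,\al_6^\vee(b).$$
Then $\si(s)=zs$. The order of $a^2$ is divisible by $(q-1)_2\geq8$, so it divides neither $2$ nor $q_1\pm1$. Hence $a^2,b^2\neq\pm1$ and $a^2\neq b^{\pm2}$. It follows that the connected group $\bL=\Cent_\bG(s)$ has roots $\pm\al_0,\dots,\pm\al_4$. The trace of $s$ on the $56$-dimensional module is $2(a+a^{-1})(b+b^{-1})\neq0$, so $s$ and $zs$ are not conjugate in $\bG$.

Let $u\in\bL^\si$ be regular unipotent in $\bL$, and let $x=su$. Then $\si(x)=zx$, so $x\in\bG^F$, and $A(x)=\Z(\bL)/\Z(\bL)^\circ$. The character group of $A(x)$ is the torsion subgroup of the weight lattice modulo $\langle\al_0,\dots,\al_4\rangle$. This is a four-group generated by
$$\omega_1=\tfrac12(\al_0+\al_1+\al_2)\quad\text{and}\quad\omega_2=\tfrac12(\al_0+\al_3+\al_4).$$
Both are non-trivial on $z$, and $\si$ exchanges them. So $F=\si^2$ acts trivially on $A(x)$, the image of $z$ is non-trivial, and $\si(c)=cz$ for $c\in A(x)\setminus\langle z\rangle$.

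Let $x_c$, for $c\in A(x)$, represent the four $\bG^F$-classes in the geometric class of $x$. Their images in $S$ are pairwise non-conjugate, since $zx$ is not $\bG$-conjugate to $x$. Now $\delta(x_c)$ is conjugate to $x_{cz}$, and $\si(x_c)$ to $zx_{\si(c)}$. Any $c\notin\langle z\rangle$ gives the required class.
\end{proof}

\section{Orthogonal groups in odd characteristic}\label{sec_O}

In this section $q$ is odd and $S=\POm(V)$ for a quadratic space $V$ over $\FF_q$. Our aim is the following statement.

\begin{thm}\label{thm_O}
The groups $\Omega_{2n+1}(q)$, $n\geq2$, and $\POm_{2n}^-(q)$, $n\geq4$, are balanced. For $n\geq4$, the group $\POm^+_{2n}(q)$ is balanced if and only if $n$ is odd and $q$ is not a square.
\end{thm}

Determinants of quadratic spaces are taken modulo squares. The group $D$, apart from triality, acts through semilinear isometries of $V$, and $\gamma$ acts through a reflection. Let $\delta_1\in\Delta$ be induced by an element of $\SO(V)\setminus\Omega(V)$. If $\dim V=2n$, let $\delta\in\Delta$ be induced by a proper similitude with non-square multiplier. When $\det V$ is not a square, $-1\notin\Omega(V)$ and $\Delta=\langle\delta\rangle$ has order $2$. When $\det V$ is a square, $\Delta=\langle\delta_1,\delta\rangle$ has order $4$, and it is cyclic exactly for odd $n$.

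\subsection{Conjugacy classes}
We use the classification of isometries in \cite{W63} and \cite{Mi69}. For $x\in\GO(V)$, the generalized eigenspace for $\eta=\pm1$ is an orthogonal sum of $x$-stable subspaces $W_{\eta,j}$ on which all Jordan blocks have size $j$. For even $j$ the number of blocks is even. For odd $j$ the space $W_{\eta,j}$ is an orthogonal sum of single blocks, and we put $\Psi(\eta,j)=\det W_{\eta,j}$. The pair $(V,x)$ is determined up to isometry by $\Psi$ and the Jordan type. Every Jordan type that is stable under Frobenius and inversion and satisfies the above parity condition occurs, with arbitrary values of $\Psi$ on the non-zero $W_{\eta,j}$. Semilinear isometries preserve $\Psi$, while $\delta$ changes $\Psi(\eta,j)$ exactly when $\dim W_{\eta,j}$ is odd.

Call $x$ \emph{odd} if it has a Jordan block of odd size with eigenvalue $\pm1$. We need two observations.
\begin{enumerate}[(O1)]
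\item Let $x$ be odd. Each non-degenerate $x$-stable subspace $W$ of odd dimension gives an element $-1_W\perp1_{W^\perp}$ of determinant $-1$ centralizing $x$. So the $\GO(V)$-class of $x$ is a single $\SO(V)$-class. If $\Cent_{\SO(V)}(x)\leq\Omega(V)$, then by taking spinor norms we see that all such $W$ have the same determinant $\kappa(x)$.
\item If $x$ is not odd, its centralizer in the algebraic orthogonal group is connected. So its $\SO(V)$-class is $\delta$-stable.
\end{enumerate}

\begin{prop}\label{prop_O1}
Theorem~\ref{thm_O} holds for all groups other than $\POm_{2n}^+(q)$ with $n$ even.
\end{prop}

\begin{proof}
\emph{Case 1: $\dim V$ is odd.} By Lemma~\ref{lem_count}(c) we must show that $Y$ is split. Let $x\in S$ have its class moved by $\delta_1$, and let $\si\in D$ stabilize its $\SO(V)$-class. We may assume that $\si$ has even order, so that all elements of its fixed field $\FF_{q_1}$ are squares in $\FF_q$.

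Write $V=V'\perp W_1\perp\dots\perp W_l$, where the $W_i$ are single blocks of odd size and $x$ is not odd on $V'$. Then $l$ is odd. The pair $(V',x)$ is determined by its Jordan type, which is $\si$-stable, so it is defined over $\FF_{q_1}$. Hence $\det V'$ is a square, as is $\det V$. By (O1) all $\det W_i$ are then squares, so each $(W_i,x)$ is defined over $\FF_p$. Thus $(V,x)$ is defined over $\FF_{q_1}$. Quadratic spaces of the same odd dimension over $\FF_{q_1}$ are similar, so the $\SO(V)$-class of $x$ contains a $\si$-fixed element, as required.

\emph{Case 2: $\dim V$ is even and $\det V$ is not a square.} Here $D$ is cyclic, since either $V$ has minus type or $q\equiv3\bmod4$ and $n$ is odd. Also $\SO(V)=S\times\{\pm1\}$. A class of $S$ moved by $\delta$ consists of odd elements by (O2), so it is an $\GO(V)$-class by (O1). Therefore $\delta$ changes its invariant $\Psi$, which no element of $D$ does. So $Y$ is split and Lemma~\ref{lem_count}(c) applies.

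\emph{Case 3: $n\geq5$ is odd, and $\det V$ and $q=q_1^2$ are squares.} Then $V$ has plus type. Let $\si=F_p^{m/2}$, let $\tau^{q_1}=-\tau\neq0$, and let $\zeta\in\FF_q$ be a non-square. As $\tau^2-4\in\FF_{q_1}$, there is $y\in\SO_2^+(q)$ of trace $\tau$. Let $\kappa$ be the spinor norm of the orthogonal sum of $n-4$ copies of $y$. Form $x$ by adding to that sum blocks of sizes $3$ and $1$ for each of the eigenvalues $\pm1$, with
$$\Psi(1,3)=1,\quad\Psi(1,1)=\kappa,\quad\Psi(-1,3)=\zeta,\quad\Psi(-1,1)=\zeta\kappa.$$
The underlying space has square determinant and $x$ has trivial spinor norm, so we may view $x$ in $\Omega(V)$. Under $\GO(V)$, the element $\delta\si(x)$ is conjugate to $-x$, while $\delta(x)$ is conjugate to neither $x$ nor $-x$. By (O1) the $H$-class of the image of $x$ is thus a union of two $\PSO(V)$-classes exchanged by $\si$. So $Y$ is not split.

\emph{Case 4: $n$ is odd, $\det V$ is a square and $q$ is not.} Now $\delta_1=\delta^2$ and $\Out(S)=B\times C$, where $B=\langle\delta,\gamma\rangle$ is dihedral of order $8$ and $C$ is cyclic of odd order. We claim that every stabilizer in $B$ of a point of $X$ or $Y$ is conjugate to one of
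\begin{equation}\label{eq_five}
\langle\gamma\rangle,\quad\langle\delta^2\rangle,\quad\langle\delta\rangle,\quad\langle\delta^2,\gamma\rangle,\quad B.
\end{equation}
The class of an odd element is fixed by $\gamma$ or by its conjugate $\gamma\delta^2$, by (O1). For any other class, $\delta^2$ is transitive on the $\Delta$-orbit by (O2), so that orbit is a point. This proves the claim for $Y$.

As $X$ is split, it suffices to show that $\gamma$ stabilizes each $\Delta$-orbit of length $4$ in $X$. Let $(s,\la)$ be its label and $\hat s\in\Omega(V)$ a preimage of $s$. Then $A(s)$ has order $4$ and fixes $\la$. So the centralizer of $\hat s$ in the special orthogonal group is disconnected, and both eigenspaces $V_{\pm1}$ of $\hat s$ are non-zero. For reflections $r_\pm\in\GO(V_{\pm1})$, the product $r_+r_-$ fixes $\la$. Since $r_+$ and $r_-$ act on different direct factors of the connected centralizer, $r_+$ alone fixes $(s,\la)$. It acts as an element of $H\gamma$, so the claim follows.

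The five transitive $B$-sets given by \eqref{eq_five} have linearly independent characters. For $C_0\leq C$, the $B$-sets $X^{C_0}$ and $Y^{C_0}$ have the same character by Brauer's lemma, so they are isomorphic. Every subgroup of $\Out(S)$ has the form $B_0\times C_0$, so $S$ is balanced.
\end{proof}

For the rest of the section let $S=\POm^+_{2n}(q)$ with $n=2N\geq4$. Let $a(X)$ and $a(Y)$ be the numbers of $\Delta$-orbits of length $2$ on which $\delta_1$ acts non-trivially. Write $\mathrm p(i)$ for the number of partitions of $i$, and set
$$P(t)=\prod_{i\geq1}\frac1{1-t^i},\qquad Q(t)=\prod_{i\geq1}\frac1{1-qt^i},\qquad U(t)=\frac{Q(t)}{P(t)^2}+\frac{Q(t^2)}{P(t)P(t^2)}.$$
The series $Q(t)$ counts, by total size, the Frobenius-stable maps from $\FF$ to partitions. Indeed such a map amounts to a sequence $(f_i)_{i\geq1}$ of monic polynomials over $\FF_q$, where $f_i$ records the parts equal to $i$.

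\begin{prop}\label{prop_aY}
$a(Y)$ is the coefficient of $t^N$ in $P(t)^2U(t)$.
\end{prop}

\begin{proof}
We must count the $\delta$-stable $\PSO(V)$-classes in $S$ that split into two $S$-classes. Let $x\in\Omega(V)$ represent one. If $x$ were odd, (O1) would give $\kappa(\delta(x))\neq\kappa(x)=\kappa(-x)$, contradicting $\delta$-stability. Suppose that $x$ has a block of odd size for an eigenvalue other than $\pm1$. Scaling this block and its dual by inverse scalars gives a one-dimensional torus centralizing $x$ whose preimage in the spin group is connected. Then $\delta_1$ fixes the class of $x$ by \eqref{eq_conn}, again a contradiction. So all Jordan blocks of $x$ have even size.

Conversely, let $x$ be an isometry in dimension $2n$ with only even blocks, and let $u$ be its unipotent part. The underlying space has plus type, so we may take it to be $V$. The group $\Cent_{\GO(V)}(u)$ is a product of symplectic groups modulo a normal $p$-subgroup, so it lies in $\Omega(V)$. It contains $x$ and every $g$ with $x^g=\pm x$. With (O2) this shows that each such Jordan type, taken up to sign, gives exactly two of the classes we are counting. So $a(Y)$ is the number of these Jordan types plus the number of those fixed by the sign change.

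Halve all block sizes, halve also the multiplicities at $\pm1$, and index the eigenvalues $a^{\pm1}$ by $a+a^{-1}$. The Jordan types become the Frobenius-stable maps $\nu$ from $\FF$ to partitions of total size $N$. They are counted by $Q(t)$. Those with $\nu(\tau)=\nu(-\tau)$ for all $\tau$ are counted by $P(t)Q(t^2)/P(t^2)$. The sum of the two series is $P(t)^2U(t)$.
\end{proof}

\subsection{Counting characters}

\begin{prop}\label{prop_aX}
$a(X)$ is the coefficient of $t^N$ in $P(t^2)\,U(t)\sum_{i\geq0}\mathrm p(2i)t^i$.
\end{prop}

\begin{proof}
The only $\gamma$-stable subgroup of order $2$ in $\Delta$ is $\langle\delta_1\rangle$, so it is the annihilator of the kernel of $\Spin\to\SO$. We have $H=SK_s$ for every semisimple $s$. By Theorem~\ref{thm_Jor}, $a(X)$ is thus the number of $\SO(V)$-classes of pairs $(\hat s,\la)$, with $\hat s\in\Omega(V)$ semisimple and $\la$ a unipotent character of its connected centralizer, such that
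\begin{enumerate}[(i)]
\item $(\hat s,\la)$ is $\SO(V)$-conjugate to $(-\hat s,\la)$, and
\item no non-identity component of the centralizer of $\hat s$ in $\SO$ fixes $\la$.
\end{enumerate}

Write $V=V_1\perp V_{-1}\perp V_0$, where $V_{\pm1}$ are eigenspaces of $\hat s$. Then $\la$ is given by unipotent characters $\la_{\pm1}$ of $\SO(V_{\pm1})$ and by a partition $\nu(a)=\nu(a^{-1})$ of the multiplicity of each eigenvalue $a\neq\pm1$. Condition (i) implies that $\nu(a)=\nu(-a)$ and that some isometry $h\colon V_1\to V_{-1}$ carries $\la_1$ to $\la_{-1}$. Given this, (ii) means that $V_1$ has plus type and dimension $4j\geq0$, and that $\la_1$ is labelled by a degenerate symbol if $j>0$. Up to $\GO(V)$-conjugacy the pair is then described by
\begin{itemize}
\item a partition of $j$,
\item the partition $\nu(\sqrt{-1})$, of size $k$ say, and
\item a Frobenius-stable map from $\FF\setminus\{0,4\}$ to partitions, sending $(a+a^{-1})^2$ to $\nu(a)$, of total size $l$ say. Let $(f_i)_{i\geq1}$ be its sequence of polynomials.
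\end{itemize}
Here $4N=8j+2k+4l$, so $k$ is even.

Conversely, take such data. The form $(v,w)\mapsto\langle(\hat s-\hat s^{-1})v,w\rangle$ on $V_0$ is alternating and non-degenerate. So $\det V_0$ is the product of the determinants of $1+\hat s$ and $1-\hat s$ on $V_0$, and these are equal. The whole space therefore has plus type.

Next let $g$ be an isometry that exchanges $V_1$ and $V_{-1}$ by $h$ and $h^{-1}$, and conjugates $\hat s$ to $-\hat s$ on $V_0$. It has determinant $1$ on $V_1\perp V_{-1}$. For $a^4\neq1$, it has determinant $1$ on the sum of the eigenspaces for $\pm a^{\pm1}$, since it preserves a maximal isotropic subspace there. On the eigenspaces for $\pm\sqrt{-1}$ it has determinant $(-1)^k=1$. So (i) holds. The stabilizer of the pair in $\GO(V)$ lies in $\SO(V)$, so the data give two $\SO(V)$-classes.

It remains to impose $\hat s\in\Omega(V)$. By Zassenhaus' formula \cite{Z62}, the spinor norm of $\hat s$ is the determinant of $1+\hat s$ on $V_0$, which is $\prod_if_i(4)^i$ modulo squares. Let $\xi$ be the quadratic character of $\FF_q^\times$. Summing over the monic $f$ with $f(0)f(4)\neq0$, we have
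$$\sum_ft^{\deg f}=\frac{(1-t)^2}{1-qt},\qquad\sum_f\xi(f(4))\,t^{\deg f}=1-t.$$
So twice the number of sequences $(f_i)$ with trivial spinor norm has generating function
$$\prod_{i\geq1}\frac{(1-t^i)^2}{1-qt^i}+\prod_{i\text{ odd}}(1-t^i)\prod_{i\text{ even}}\frac{(1-t^i)^2}{1-qt^i}=U(t).$$
Since $N=2j+k/2+l$, the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_O}}
By Proposition~\ref{prop_O1} it is enough to show that $a(X)\neq a(Y)$. Decomposing partitions into $2$-core and $2$-quotient gives $P(t)=P(t^2)^2\sum_{j\geq0}t^{j(j+1)/2}$. This is the case of Jacobi's identity that also concludes \cite[\S3]{CS17C}. Taking even parts, we see that the series of Proposition~\ref{prop_aX} is the series of Proposition~\ref{prop_aY} multiplied by
$$P(t^2)\sum_{j\geq0,\ 4\mid j(j+1)}t^{j(j+1)/4}=1+t^2+t^3+\cdots.$$
This factor has non-negative coefficients, and all coefficients of $P(t)^2U(t)$ are positive. As $N\geq2$, we get $a(X)>a(Y)$.\qed

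\medskip
For $n=4$ the formulas give $a(Y)=(q+1)^2$ and $a(X)=(q+1)^2+2$. By triality the total numbers of orbits of length $2$ are $3/2$ times these, which yields the figures in the introduction.

\section{Type $\tD$ in characteristic $2$ and Type $\tE_6$}\label{sec_E}

The remaining groups are handled through the decompositions \eqref{eq_dec}.

\begin{thm}\label{thm_E}
If $\bH$ has type $\tE_6$, or has type $\tD_n$ $(n\geq4)$ with $p=2$, then $S$ is balanced.
\end{thm}

\begin{defn}
Let $s\in S$ be semisimple and $N_s=\Cent_{\Aut(S)}(s)$. For an integer $k$, we say that $s$ has \emph{excess} $k$ if, in the Burnside ring of $N_s$, the difference $[\Uch(K_s)]-[\Ucl(K_s)]$ is $k$ times the one-point set.
\end{defn}

The same relation then holds between the terms for $s$ in \eqref{eq_dec}. If $\Z(\bK_s)$ is connected, both $\Uch(K_s)$ and $\Ucl(K_s)$ can be computed in the adjoint group of $\bK_s$, which is a direct product. Its components of type $\tA$ contribute the same $N_s$-set to both, namely the set of $F$-invariant assignments of a partition to each component.

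\subsection{Type $\tD$}
The equality of cardinalities in the next statement goes back to Lusztig \cite{L77} for the classical groups.

\begin{prop}\label{prop_D2}
Let $p=2$ and let $\bH$ have type $\tD_n$, $n\geq4$, with $F$ twisted or not. Then $\Uch(S)$ and $\Ucl(S)$ are isomorphic $D$-sets, and $S$ is balanced.
\end{prop}

\begin{proof}
We have $\Delta=1$ and argue by induction on $n$. For $s\neq1$, the group $\bK_s$ is a proper Levi subgroup and so has connected center. Its components are of type $\tA$, with at most one exception of type $\tD_k$, $4\leq k<n$. So $s$ has excess $0$. Hence $X\setminus\Uch(S)$ and $Y\setminus\Ucl(S)$ are isomorphic, and by Brauer's lemma $\Uch(S)$ and $\Ucl(S)$ have the same permutation character.

This suffices if $D$ is cyclic. Otherwise, $F_p$ acts trivially on the first set and hence on the second, so we need only consider $\mathrm S_3$ for $n=4$. A transposition moves just four points of each set, so neither set has a regular orbit. The other three transitive $\mathrm S_3$-sets have linearly independent characters.
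\end{proof}

\subsection{Semisimple classes in type $\tE_6$}
From now on $\bH$ has type $\tE_6$. Then $D$ is abelian, contains $\gamma$, and centralizes the subgroup $\tF_4(p)=\bH^{\langle F_p,\gamma\rangle}$ of $S$.

We use the description of semisimple classes by points of the fundamental alcove, see \cite[\S3]{Bo05}. The Dynkin diagram of $\bK_s$ is the proper subdiagram of the affine diagram attached to the point. The group $A(s)$ is the stabilizer of the point in the rotation group of order $3$. The component group of $\Z(\bK_s)$ is cyclic, and its order $c$ is the greatest common divisor of the marks of the deleted nodes. So $c=1$, except that $c=3$ for type $3\tA_2$ (where $p\neq3$) and $c=2$ for types $4\tA_1$, $\tA_3+2\tA_1$ and $\tA_5+\tA_1$ (where $p\neq2$). Apart from products of type $\tA$, only $\tD_4$, $\tD_5$ and $\tE_6$ occur.

If $A(s)\neq1$, then $A(s)\cong\Z(\bG)$, and the rational forms of $s$ have distinct images in $H/S$. Hence
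\begin{equation}\label{eq_unique}
\text{a geometric semisimple class contains at most one $H$-class lying in $S$.}
\end{equation}
The elements of type $3\tA_2$ form a single geometric class, and so do those of type $\tA_5+\tA_1$. These classes meet $\tF_4(p)$ in elements whose centralizers in $\tF_4$ have types $\tA_2+\widetilde\tA_2$ and $\tC_3+\tA_1$ respectively.

\begin{lem}\label{lem_excess}
A semisimple element $1\neq s\in S$ has excess $0$, except in the following cases, where the last five columns apply only for odd $p$.
$$\begin{array}{c|c|ccccc}
\text{type}&3\tA_2&\tD_4&\tD_5&4\tA_1&\tA_3+2\tA_1&\tA_5+\tA_1\\\hline
\text{excess}&-2&1&2&-1&-2&-3
\end{array}$$
In the cases of the table, whenever a geometric unipotent class of $\bK_s$ contains several $K_s$-classes, each of them is $N_s$-stable.
\end{lem}

\begin{proof}
Products of type $\tA$ with $c=1$ have excess $0$. So do types $\tD_4$ and $\tD_5$ for $p=2$, by Proposition~\ref{prop_D2}.

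Let $p$ be odd and let $s$ have type $\tD_4$ or $\tD_5$. We work in the adjoint group of $\bK_s$ and use \cite[\S\S13.1, 13.8]{Ca85}. In type $\tD_4$ there are $12$ geometric unipotent classes, on which $\mathrm S_3$ has two orbits of length $3$ and six fixed points. Only the class $(3^2,1^2)$ has a non-trivial component group, of order $2$. It meets $\tG_2(p)$, which is fixed by all field and graph automorphisms, so both of its rational classes are $N_s$-stable. For the forms $\tD_4$, ${}^2\tD_4$, ${}^3\tD_4$ we obtain $13$, $9$, $7$ unipotent classes against $14$, $10$, $8$ unipotent characters. The non-trivial orbits are the same on both sides, so the excess is $1$.

In type $\tD_5$ there are $16$ geometric classes and $20$ unipotent characters, all invariant. Only the classes $(3^2,1^4)$ and $(5,3,1^2)$ have non-trivial component groups, again of order $2$. Both meet $\SO_9(p)$, so their rational classes are stable and the excess is $2$.

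Now let $c>1$. A generator of the character group of $\Z(\bK_s)/\Z(\bK_s)^\circ$ is $\frac1c\sum n_\al\al$, where $\al$ runs over the remaining nodes and $n_\al$ is the mark. It induces a character of order $c$ on the center of each factor $\SL_k$. So a unipotent element of $\bK_s$ has component group of order $c$ if all its Jordan blocks in all factors have size divisible by $c$, and has connected centralizer otherwise. The numbers of such geometric classes are $1,1,2,3$ for the types $3\tA_2$, $4\tA_1$, $\tA_3+2\tA_1$, $\tA_5+\tA_1$. Each of them is stable under $F$ and $N_s$. Each contains $c$ rational classes, since $s$ generates the component group. It remains to show that $N_s$ stabilizes these rational classes.

In type $\tA_5+\tA_1$ take $s\in\tF_4(p)$, so that $N_s=K_sD$. The three geometric classes meet the image of $\Sp_6(p)\times\SL_2(p)$, which $D$ centralizes. So one rational class of each pair is stable, and hence both are.

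In type $3\tA_2$ take $s$ and the regular unipotent element $u\in\bK_s$ in $\tF_4(p)$. The group $A(su)$ has order $9$, and $\gamma$ centralizes its subgroup $\langle s\rangle$ and inverts the quotient $A(s)$. So $A(su)=\langle s\rangle\times[A(su),\gamma]$ with $F$-stable factors. It follows that $N_s=K_s\Cent_{\Aut(S)}(su)$. The second factor acts trivially on the group $\langle s\rangle$, which labels the three classes.

In types $4\tA_1$ and $\tA_3+2\tA_1$, the element $s^2$ has type $\tD_4$ and $\tD_5$ respectively, by Lemma~\ref{lem_square} below. In the adjoint group of $\bK_{s^2}$, the element $s$ is represented by an involution with $4$-dimensional $(-1)$-eigenspace. Our unipotent element $u$ has Jordan type $(3,1)$ on that eigenspace, and type $(3^2,1^2)$, $(3^2,1^4)$ or $(5,3,1^2)$ in all. On the multiplicity space of the blocks of size $1$, which has even dimension, both $s$ and $-s$ have determinant $-1$. So the inclusion $\bK_s\leq\bK_{s^2}$ induces an isomorphism on the component groups of the centralizers of $u$. The two rational classes thus stay distinct in $K_{s^2}$. There they are stable under $N_{s^2}\geq N_s$, as shown above.
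\end{proof}

\begin{lem}\label{lem_square}
Let $p$ be odd. Squaring maps the $H$-classes in $S$ of type $4\tA_1$ bijectively onto those of type $\tD_4$, and those of type $\tA_3+2\tA_1$ bijectively onto those of type $\tD_5$.
\end{lem}

\begin{proof}
Let $\bL$ be a Levi subgroup of type $\tD_4$ with maximal torus $\bT$. The group $[\bL,\bL]=\Spin_8$ has a single class of semisimple elements with centralizer of type $4\tA_1$. Let $y\in\bT$ be in this class, and let $\Sigma$ be the root system of its centralizer in $\bL$. Then $y$ is an involution with two $4$-dimensional eigenspaces on each of the three $8$-dimensional modules. The center $\Z(\bL)$ is a $2$-dimensional torus whose $2$-torsion is $\Z([\bL,\bL])$. The common kernel of $\Sigma$ in $\bT$ is $\Z(\bL)\times\langle y\rangle$.

The roots outside $\bL$ form six sets of eight. These restrict to $\Z(\bL)$ as characters $\psi_1^{\pm1},\psi_2^{\pm1},\psi_3^{\pm1}$, and to $[\bL,\bL]$ as the weights of the $8$-dimensional modules. For $z\in\Z(\bL)$ let $j$ be the number of $i$ with $\psi_i(z)^2=1$. Then $8+8j$ roots are trivial on $zy$, and $24+16j$ roots are trivial on $(zy)^2=z^2$. The types of $zy$ and $z^2$ are $4\tA_1$ and $\tD_4$ exactly when $j=0$. They are $\tA_3+2\tA_1$ and $\tD_5$ exactly when $j=1$. Up to conjugacy all elements of these four types arise in this way.

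Let $s'\in\Z(\bL)$ have type $\tD_4$ or $\tD_5$, and put $\bK=\Cent^\circ_\bH(s')$. All subsystems $4\tA_1$ of $\bK$ are conjugate, so a square root $s$ of $s'$ of the corresponding type is $\bK$-conjugate to some $zy$ with $z^2=s'$. Here $z$ is unique modulo $\Z([\bL,\bL])$, and the elements of $y\Z([\bL,\bL])$ are conjugate in $[\bL,\bL]$. So these square roots form a single $\bK$-class.

The component group of $\Cent_\bK(s)$ embeds in the $3$-group $A(s)$. It has exponent at most $2$, since $s^2$ is central in $\bK$, and so it is trivial. By Lang's theorem squaring is therefore bijective on the $H$-classes of the given types. Finally $s\in S$ if and only if $s^2\in S$, as $|\Delta|$ is odd.
\end{proof}

\begin{prop}\label{prop_E6}
The $D$-sets $\ov X$ and $\ov Y$ are isomorphic, and $D$ stabilizes every unipotent class of $H$.
\end{prop}

\begin{proof}
Consider the difference of the two sets \eqref{eq_dec} in the Burnside ring of $D$. By Lemmas~\ref{lem_excess} and \ref{lem_square}, the terms of types $\tD_4$ and $\tD_5$ cancel those of types $4\tA_1$ and $\tA_3+2\tA_1$. Each of the types $3\tA_2$ and $\tA_5+\tA_1$ gives at most one class, by \eqref{eq_unique}. So the terms with $s\neq1$ add up to a multiple of the one-point set. The total difference has character $0$, and $D$ acts trivially on $\Uch(H)$. Hence the permutation character of $\Ucl(H)$ is constant, and both claims follow.
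\end{proof}

As a check, starting from the $30$ unipotent characters this argument gives the known numbers $28$, $27$ and $25$ of unipotent classes of $H$ for $p=2$, $p=3$ and $p>3$.

\subsection{Diagonal automorphisms in type $\tE_6$}

\begin{lem}\label{lem_gamma}
If $|\Delta|=3$, then $\gamma$ stabilizes every $\Delta$-orbit of length $3$ in $X$ and in $Y$.
\end{lem}

\begin{proof}
Let $(s,\la)$ label such an orbit in $X$, so that $A(s)$ has order $3$ and fixes $\la$. The rotations of the affine diagram have the same orbits on nodes as its full symmetry group $\mathrm S_3$. So the point of the alcove attached to $s$ is $\mathrm S_3$-fixed, and by \eqref{eq_unique} some $\gamma'\in H\gamma$ centralizes $s$. Together with $A(s)$, it acts through $\mathrm S_3$ on the diagram of $\bK_s$, which is $\emptyset$, $\tA_1$, $3\tA_1$, $4\tA_1$, $3\tA_2$ or $\tD_4$. In each case a unipotent character fixed by the rotations is fixed by $\mathrm S_3$. So $\gamma'$ fixes $(s,\la)$.

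Now let $x=su\in S$ have its class moved by $\Delta$. By Proposition~\ref{prop_E6} we may assume $s\neq1$. Let $\bL$ be the centralizer of a maximal torus of $\Cent^\circ_\bH(x)$. Then $\Cent^\circ_\bL(s)$ has the same semisimple rank as $\bL$, and $u$ is distinguished in it. By \eqref{eq_conn} the preimage of $\bL$ in $\bG$ has disconnected center. So $\bL$ has type $2\tA_2$, $2\tA_2+\tA_1$, $\tA_5$ or $\tE_6$.

In the first three cases $s\in\Z(\bL)$ and $u$ is regular in $\bL$. Moreover $\bL$ is conjugate to a $\gamma$-stable standard Levi subgroup whose center is centralized by $\gamma$. In the last case $s$ has type $3\tA_2$ or $\tA_5+\tA_1$, and $u$ is regular in $\bK_s$. So in all cases the geometric class of $x$ is $\gamma$-stable and $\bK_s$ is a product of type $\tA$.

By \eqref{eq_unique} the $H$-class of $s$ is $\gamma$-stable. We have $A(s)^F=A(s)$, as $|\Delta|=3$. If $\Cent_{\bK_s}(u)$ is connected, it follows that the $H$-class of $x$ is the only one in its geometric class that lies in $S$, so it is $\gamma$-stable. Otherwise the last statement of Lemma~\ref{lem_excess} applies.
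\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_E}]
By Propositions~\ref{prop_D2} and \ref{prop_E6} we may assume that $\bH$ has type $\tE_6$ and $|\Delta|=3$. Since $\gamma$ inverts $\Delta$, Lemma~\ref{lem_gamma} shows that $\gamma$ has a unique fixed point on each orbit of length $3$. As $D$ is abelian, $Y$ is therefore split. We have $D=\langle\gamma\rangle\times\Cent_D(\Delta)$, and the second factor is cyclic. By Lemmas~\ref{lem_gamma} and \ref{lem_count}(b), the orbits of length $3$ in $X$ and $Y$ form isomorphic $D$-sets. Proposition~\ref{prop_E6} and Lemma~\ref{lem_count}(a) now give the result.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec_end}

We use the classification of finite simple groups and the description of their outer automorphism groups in \cite[2.5.12]{GLS3}. If $\Out(S)$ is cyclic, then $S$ is balanced and is not listed in the theorem. This covers the sporadic groups, the Tits group, and the alternating groups of degree other than $6$. It also covers the Suzuki and Ree groups, the types $\tG_2$, ${}^3\tD_4$, $\tF_4$ and $\tE_8$, and the types $\tB$, $\tC$ and $\tE_7$ unless $q$ is an odd square.

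Linear and unitary groups, including the alternating group of degree $6$, which is $\PSL_2(9)$, are dealt with in Theorem~\ref{thm_A}. For $q$ an odd square, $\PSp_{2n}(q)$ with $n\geq3$ and $\tE_7(q)$ are dealt with in Theorem~\ref{thm_C}. The orthogonal groups in odd characteristic, including $\PSp_4(q)\cong\Omega_5(q)$, are dealt with in Theorem~\ref{thm_O}. The remaining groups have type $\tD$ in characteristic $2$, or type $\tE_6$ or ${}^2\tE_6$, and they are balanced by Theorem~\ref{thm_E}.\qed

\end{document}
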